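\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dichotomies for invariant subspaces of Lipschitz spaces]{Dichotomies for invariant subspaces of Lipschitz spaces over groups of polynomial growth}
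\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doucha proved that a translation-invariant pointwise closed subspace of $\Lip_0(\Z^d)$ is finite-dimensional or non-separable, and asked whether spaces of this kind, over other graphs, can be infinite-dimensional and reflexive.

We strengthen the second alternative to containing $\ell_\infty$, over every finitely generated virtually abelian group. Among groups of polynomial growth this is the exact range of the dichotomy: every other such group, the Heisenberg group included, carries a separable infinite-dimensional example. On the other hand, over any vertex-transitive graph of polynomial growth, every infinite-dimensional invariant weak$^*$-closed subspace contains $\ell_1$, so none is reflexive.

Finally, we answer Doucha's question by finding an invariant pointwise closed subspace over the free group that is isometric to $\ell_2$.
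\end{abstract}

\maketitle

\section{Introduction}
This paper lies between the geometry of spaces of Lipschitz functions and the study of bounded solutions of convolution equations on groups.

For a pointed metric space $M$, the space $\Lip_0(M)$ of real Lipschitz functions vanishing at the base point is the dual of the \emph{Lipschitz-free space} $\FF(M)$; see \cite{Weaver}. It contains $\ell_\infty$ whenever $M$ is infinite \cite{CDW}. In search of smaller spaces that still reflect the geometry of $M$, Doucha \cite{Dou} considered, for a finitely generated group $G$ and more generally for a graph, the subspaces $X\subseteq\Lip_0(G)$ that are \emph{invariant} under translations and \emph{pointwise closed}. The Lipschitz harmonic functions are the model example. Each such $X$ is described by convolution equations, and has a predual $\FF_X(G)$ which is a quotient of $\FF(G)$. A two-variable version of this framework appears in \cite{Man}.\medskip

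The question guiding \cite{Dou} is whether $X$ can be infinite-dimensional and yet separable, or even reflexive. The main theorem there \cite[Theorem 1.1]{Dou} excludes this for $G=\Z^d$: the space $X$ is finite-dimensional or non-separable, and consequently $\FF_X(\Z^d)$ is finite-dimensional or non-reflexive. A copy of $\ell_\infty$ in $X$ is obtained under the additional assumption that $X$ has a non-zero element with gradient in $c_0$ \cite[Theorem 4.5]{Dou}.

Two older lines of work are relevant. Kuchment and Pinchover \cite{KP} showed that a periodic operator on an abelian covering has the Liouville property exactly when its real Fermi surface is finite. Glicksberg \cite{Gli} showed that reflexive invariant subspaces of $L_\infty(G)$ are finite-dimensional for abelian $G$, while Bekes \cite{Bek} found a locally compact group for which this fails for left-invariant subspaces.

\subsection{Main results}
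Our first goal is to determine what becomes of Doucha's dichotomy for groups of polynomial growth. By Gromov's theorem \cite{Gro}, these are the finitely generated virtually nilpotent groups. The statements about separability and about reflexivity turn out to have different ranges of validity.

\begin{theorem}[see Theorems \ref{thm:abelian}, \ref{thm:poly} and \ref{thm:separable}]\label{thm:main}
Let $G$ be an infinite finitely generated group of polynomial growth.
\begin{enumerate}
\item If $G$ is virtually abelian, then every invariant pointwise closed subspace $X\subseteq\Lip_0(G)$ is finite-dimensional or contains $\ell_\infty$. In the second case $\FF_X(G)$ contains a complemented copy of $\ell_1$.
\item If $G$ is not virtually abelian, then $\Lip_0(G)$ has an invariant pointwise closed subspace which is infinite-dimensional and separable. It is isomorphic to an $\ell_1$-sum of finite-dimensional spaces.
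\item In both cases, every invariant weak$^*$-closed subspace of $\Lip_0(G)$ is finite-dimensional or contains $\ell_1$. In particular, it is finite-dimensional or non-reflexive.
\end{enumerate}
\end{theorem}

Part (1) is stronger than \cite[Theorem 1.1]{Dou} already for $\Z^d$, and it holds for all periodic graphs. Together, (1) and (2) show that the dichotomy characterizes the virtually abelian groups among the groups of polynomial growth. Part (3) holds for all vertex-transitive graphs of polynomial growth, and by (2) the space $\ell_1$ in it cannot be replaced by $\ell_\infty$.

Most of the work goes into (2). We construct a convolution equation on the Heisenberg group whose bounded solutions have only countably many central characters. All but finitely many of these come in conjugate pairs whose orders are pairwise coprime, and coprimality forces the corresponding solutions to add up in the $\ell_1$-sense.

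Our second goal is to answer the guiding question of \cite{Dou}. The answer also shows that (3) needs an assumption on the group.

\begin{theorem}[see Theorem \ref{thm:free}]
For the free group $F_2$, the space $\Lip_0(F_2)$ has an invariant pointwise closed subspace isometric to $\ell_2$.
\end{theorem}

\section{Preliminaries}
\subsection{Graphs and Lipschitz functions}
All graphs $\GG$ are infinite, connected and locally finite, with the graph metric and a base vertex $0$. We write $E_\GG$ for the set of directed edges, and $\nabla f(u,v):=f(v)-f(u)$ for $(u,v)\in E_\GG$. Thus $\Lip(f)=\|\nabla f\|_\infty$. The group $\Aut(\GG)$ acts isometrically on $\Lip_0(\GG)$ by
\[h\cdot f(v):=f(h^{-1}v)-f(h^{-1}0).\]
A finitely generated group $G$ is identified with its Cayley graph, with edges $(g,gs)$ for $s$ in a finite symmetric generating set. Invariance then refers to the action of $G$ by left multiplication. A function $f$ on $G$ is Lipschitz if and only if $\sup_g|f(gh)-f(g)|<\infty$ for each $h\in G$.

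A subspace of $\Lip_0(\GG)$, or of an $\ell_\infty$-space, is \emph{pointwise closed} if it is closed in that space for the topology of pointwise convergence. By the Krein--\v{S}mulian theorem, it is weak$^*$-closed if and only if it contains the pointwise limits of its bounded nets. Pointwise closed subspaces are therefore weak$^*$-closed. So are reflexive subspaces, since their balls are weakly compact. ``Contains'' always means ``contains an isomorphic copy of''.

\subsection{Results from functional analysis}
The spectrum of an invertible isometry of a complex Banach space lies in the unit circle $\T$, and so consists of approximate eigenvalues. Gelfand \cite{Gel} proved that such an isometry is scalar if its spectrum is a single point. Riesz projections give the following consequence.

\begin{fact}\label{fact:gelfand}
Every isolated point of the spectrum of an invertible isometry is an eigenvalue. If the spectrum is finite, the space is the direct sum of the eigenspaces.
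\end{fact}

By the theorem of Rosenthal and Dor \cite{Ros,Dor}, a real or complex Banach space fails to contain $\ell_1$ if and only if each of its bounded sequences has a weakly Cauchy subsequence. In particular, a real space contains $\ell_1$ if its complexification does. By \cite{BP}, a space whose dual contains $\ell_\infty$ has a complemented copy of $\ell_1$.

\subsection{Lipschitz functions and bounded functions}
Let $\Gamma$ be a countable group and $\K\in\{\R,\C\}$. We equip $\K^k$ with the maximum norm $|\cdot|$, and set
\[L_hw(g):=w(h^{-1}g),\qquad R_hw(g):=w(gh)\]
for $w:\Gamma\to\K^k$. A space of such functions is \emph{invariant} if it is preserved by every $L_h$.

\begin{proposition}\label{prop:gradient}
Let $H\leq\Aut(\GG)$ have finitely many orbits on vertices, and let $X\subseteq\Lip_0(\GG)$ be weak$^*$-closed and $H$-invariant. Let $\Gamma$ be a countable subgroup of finite index in the image of $H$ in $\mathrm{GL}(X)$. Then $X$ is isometric to a weak$^*$-closed invariant subspace $W\subseteq\ell_\infty(\Gamma;\R^k)$, for some $k$. If $X$ is pointwise closed, so is $W$.
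\end{proposition}
\begin{proof}
The preimage $H_0\leq H$ of $\Gamma$ has finitely many orbits on edges. Let $e_1,\dots,e_k$ represent them, and put $Df(\gamma):=(\nabla(\gamma^{-1}f)(e_i))_{i\leq k}$. If $h\in H_0$ induces $\gamma$, this vector is $(\nabla f(he_i))_{i\le k}$. Hence $D$ is an equivariant isometry. Let $W:=DX$.

Suppose that a net $Df_j$ converges pointwise to a bounded function $w$. Then $\nabla f_j$ converges on every edge, so $f_j$ converges pointwise to some $f\in\Lip_0(\GG)$. If the net is bounded, or if $X$ is pointwise closed, then $f\in X$ and $w=Df$.
\end{proof}

To construct examples we go in the opposite direction.

\begin{definition}
Let $K$ be a finitely generated group. An invariant subspace $V\subseteq\R^K$ is \emph{admissible} if it is closed in the product topology, contains no non-zero constant, and all its Lipschitz elements are bounded. We write $V_b:=V\cap\ell_\infty(K)$, with the supremum norm.
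\end{definition}

\begin{proposition}\label{prop:transfer}
Let $G$ be finitely generated, let $G_0\leq G$ have finite index $r$, and let $\phi:G_0\to K$ be a surjective homomorphism. If $V\subseteq\R^K$ is admissible, then $\Lip_0(G)$ has an invariant pointwise closed subspace $X$ isomorphic to $(V_b)^r$. For $G=G_0=K$ and $\phi=\mathrm{id}$ one can take $X=\{f-f(1):f\in V_b\}$.
\end{proposition}
\begin{proof}
Let $V'$ consist of all $f\in\R^G$ such that, for every $g\in G$, the function $h\mapsto f(gh)$ on $G_0$ belongs to $V\circ\phi$. This space is closed and invariant, and it contains no non-zero constant. Since $V$ is invariant, it suffices to impose the condition for $r$ left coset representatives $g$. This identifies $V'$ with $V^r$. If $f\in V'$ is Lipschitz, then its $r$ components are Lipschitz on $K$, hence bounded.

The space $V'+\R1$ is closed in $\R^G$, being a finite-dimensional extension of a closed subspace. So $X:=(V'+\R1)\cap\Lip_0(G)$ is invariant and pointwise closed. The map $f\mapsto f-f(1)$ is a bounded linear bijection from $V'\cap\ell_\infty(G)=(V_b)^r$ onto $X$, hence an isomorphism.
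\end{proof}

\subsection{Embeddings of $\ell_\infty$ and eigenvectors}
The first lemma is the gliding hump argument of \cite[Theorem 4.5]{Dou}, with decay required only along a homomorphism.

\begin{lemma}\label{lem:hump}
Let $W\subseteq\ell_\infty(\Gamma;\K^k)$ be weak$^*$-closed and invariant. Let $\pi:\Gamma\to L$ be a homomorphism to a locally compact group whose image is not relatively compact. Suppose that $0\neq w\in W$ and that $\{\pi(g):|w(g)|>\eps\}$ is relatively compact for every $\eps>0$. Then $W$ contains $\ell_\infty$.
\end{lemma}
\begin{proof}
Assume $\|w\|=1$, and let $C_j:=\{\pi(g):|w(g)|>4^{-j}\}$ for $j\geq1$. Choose $h_j\in\Gamma$ recursively with $\pi(h_j)\notin\bigcup_{i<j}\pi(h_i)C_iC_j^{-1}$, so that the sets $\pi(h_j)C_j$ are disjoint. Put $w_j:=L_{h_j}w$. At any point $g$, the inequality $|w_j(g)|>4^{-j}$ holds for at most one $j$.

For $c\in\ell_\infty$, the partial sums of $Tc:=\sum_jc_jw_j$ are therefore bounded by $\frac43\|c\|$, and they converge pointwise. Thus $Tc\in W$. Evaluating at points where $|w_j|$ is close to $1$ gives $\|Tc\|\geq|c_j|-\frac13\|c\|$ for all $j$. Hence $\|Tc\|\geq\frac23\|c\|$.
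\end{proof}

\begin{lemma}\label{lem:eigen}
Let $W\subseteq\ell_\infty(\Gamma;\C^k)$ be non-zero, weak$^*$-closed and invariant. Suppose that $a\in\Gamma$ and a character $\chi:\Gamma\to\T$ satisfy $L_aL_g=\chi(g)L_gL_a$ on $W$ for all $g$. Set
\[\Lambda_\eps:=\{\lambda\in\T: L_aw=\lambda w\text{ for some }w\in W\text{ with }\|w\|\leq1,\ |w(1)|\geq\eps\}.\]
Then the spectrum of $L_a|_W$ is contained in $\mathrm{cl}(\chi(\Gamma))\cdot\Lambda_{1/2}$. In particular $\Lambda_{1/2}\neq\emptyset$, and if $\chi=1$ then every point of the spectrum is an eigenvalue.
\end{lemma}
\begin{proof}
Given $\lambda$ in the spectrum, take unit vectors $w_j\in W$ with $\|L_aw_j-\lambda w_j\|\to0$. Choose $g_j$ so that $u_j:=L_{g_j}w_j$ satisfies $|u_j(1)|\geq1/2$. Then $\|L_au_j-\chi(g_j)\lambda u_j\|\to0$. Along a subsequence, $\chi(g_j)\to\mu$ and $u_j$ converges pointwise to some $u\in W$. This $u$ witnesses that $\mu\lambda\in\Lambda_{1/2}$.
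\end{proof}

\section{Invariant subspaces over periodic graphs}
As in \cite{Dou} and \cite{KP}, the two alternatives correspond to a certain real algebraic subset of the torus being finite or infinite. The treatment of the finite case is in substance known from those papers. In the infinite case, where \cite{Dou} uses uncountably many characters, we integrate along an analytic arc of characters.

\begin{theorem}\label{thm:abelian}
Let $H\leq\Aut(\GG)$ be a finitely generated virtually abelian group with finitely many orbits on vertices. Let $X\subseteq\Lip_0(\GG)$ be $H$-invariant and pointwise closed. Then either $X$ is finite-dimensional, or $X$ contains $\ell_\infty$ and its predual contains a complemented copy of $\ell_1$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:gradient} we may replace $X$ by a pointwise closed invariant subspace $W\subseteq\ell_\infty(\Z^d;\R^k)$, and we may assume $d\geq1$. The finitely supported functions annihilating $W$ form a submodule of $\R[\Z^d]^k$. This submodule is finitely generated by Hilbert's basis theorem, and its annihilator in $\ell_\infty$ is $W$ by the Hahn--Banach theorem. Thus $W$ is the space of bounded solutions of a system
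\begin{equation}\label{eq:system}
\sum_{y\in\Z^d}P_y\,w(x+y)=0,\qquad x\in\Z^d,
\end{equation}
where the $P_y$ are real matrices and only finitely many are non-zero. The bounded complex solutions form $W^\C=W+iW$. Put
\[P(t):=\sum_yt^yP_y,\qquad F:=\{t\in\T^d:\ker P(t)\neq0\}.\]
For $u\in\C^k$, the function $x\mapsto t^xu$ solves \eqref{eq:system} if and only if $P(t)u=0$.\medskip

\noindent\textbf{Claim 1.} If $F$ is finite, then $W$ is finite-dimensional.\smallskip

\noindent\textit{Proof of Claim 1.} Let $a_1,\dots,a_d$ be the standard generators, and let $\lambda$ be in the spectrum of $L_{a_i}$ on $W^\C$. By Lemma \ref{lem:eigen} it is an eigenvalue. Its eigenspace is weak$^*$-closed and invariant. Applying the lemma successively to the other generators, we find in this eigenspace a common eigenvector of all translations. Such a vector has the form $x\mapsto t^xu$ with $t\in F$, so $\lambda=t_i^{-1}$.

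Each $L_{a_i}$ therefore has finite spectrum. By Fact \ref{fact:gelfand}, $W^\C$ is a finite sum of joint eigenspaces, each of dimension at most $k$.\medskip

\noindent\textbf{Claim 2.} If $F$ is infinite, then $W$ contains $\ell_\infty$.\smallskip

\noindent\textit{Proof of Claim 2.} The set $\{(t,u)\in\T^d\times\C^k:P(t)u=0,\ \|u\|_2=1\}$ is real algebraic. Every semialgebraic set is a finite union of real-analytic images of open cubes \cite[Proposition 2.9.10]{BCR}. As $F$ is infinite, the coordinate $t$ is non-constant on one of these cubes, hence on a segment in it. Lifting to $\R^d$, we obtain maps $\xi:[0,1]\to\R^d$ and $u:[0,1]\to\C^k$, real-analytic in a neighbourhood of $[0,1]$, such that $\xi$ is non-constant, $\|u(s)\|_2=1$ and $P(e^{i\xi(s)})u(s)=0$. After shortening the arc we may assume $\int_0^1u\neq0$. Then
\[w(x):=\int_0^1e^{i\langle x,\xi(s)\rangle}u(s)\,ds\]
is a non-zero element of $W^\C$.

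Let $L\neq0$ be the linear span of $\xi'([0,1])$, and let $\pi:\R^d\to L$ be the orthogonal projection. The set $\pi(\Z^d)$ spans $L$, so it is unbounded. We show that $w(x_j)\to0$ whenever $\lambda_j:=\|\pi x_j\|_2\to\infty$. We may assume that $\theta_j:=\pi x_j/\lambda_j$ converges to a unit vector $\theta\in L$. Since $\langle x_j-\pi x_j,\xi(s)\rangle$ does not depend on $s$,
\[|w(x_j)|=\Big|\int_0^1e^{i\lambda_j\langle\theta_j,\xi(s)\rangle}u(s)\,ds\Big|.\]
The analytic function $\langle\theta,\xi'\rangle$ is not identically zero, so it has finitely many zeros in $[0,1]$. Remove open intervals of total length $\eps$ around them. On the remaining intervals, $|\langle\theta_j,\xi'\rangle|$ is bounded below uniformly for large $j$, and an integration by parts bounds their contribution by $O(1/\lambda_j)$. Thus $\limsup_j|w(x_j)|\leq\eps$ for every $\eps>0$.

The real or the imaginary part of $w$ is a non-zero element of $W$ to which Lemma \ref{lem:hump} applies. This proves Claim 2, and the assertion about the predual follows from \cite{BP}.
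\end{proof}

\begin{remark}
Weak$^*$-closedness would not suffice here. Let $E\subseteq\T$ be countably infinite, compact and closed under conjugation. The real bounded sequences with spectrum in $E$ form an infinite-dimensional weak$^*$-closed invariant subspace of $\ell_\infty(\Z)\equiv\Lip_0(\Z)$. They are almost periodic by Loomis' theorem \cite{Loo}, so this subspace is separable.
\end{remark}

\section{Invariant subspaces over graphs of polynomial growth}
We begin with nilpotent groups. The following proposition extends the theorem of Glicksberg \cite{Gli} to them, with a stronger conclusion.

\begin{proposition}\label{prop:nilpotent}
Let $\Gamma$ be a finitely generated nilpotent group. A weak$^*$-closed invariant subspace $W\subseteq\ell_\infty(\Gamma;\C^k)$ that does not contain $\ell_1$ is finite-dimensional.
\end{proposition}
\begin{proof}
Assume $W\neq0$. Let $S$ be the normal subgroup of elements that act on $W$ as scalars. We use induction on the Hirsch length of $\Gamma/S$, for all $\Gamma$ and $k$ at once. If $\Gamma/S$ is finite, each $w\in W$ is determined by its values on a finite transversal, and we are done.

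Otherwise $\Gamma/S$ is an infinite finitely generated nilpotent group, so it has a central element $aS$ of infinite order. Then $L_aL_g=\chi(g)L_gL_a$ on $W$ for a character $\chi$. We use the sets $\Lambda_\eps$ of Lemma \ref{lem:eigen}.\medskip

\noindent\textbf{Claim 1.} Each $\Lambda_\eps$ is finite.\smallskip

\noindent\textit{Proof of Claim 1.} Suppose that $\lambda_j\in\Lambda_\eps$ are distinct, with witnesses $w_j$. Passing to a subsequence, we may assume that $(w_j)$ is weakly Cauchy and that one fixed coordinate $c_j$ of $w_j(1)$ has modulus at least $\eps$. Consider the bounded operator $W\to\ell_\infty(\Z)$ sending $w$ to that coordinate of $(w(a^{-l}))_{l\in\Z}$. It maps $w_j$ to $l\mapsto c_j\lambda_j^l$. These images form a weakly Cauchy sequence of continuous functions on the Bohr compactification of $\Z$. They converge pointwise there, hence in $L_2$ of the Haar measure by dominated convergence. This is impossible, since they are orthogonal and have $L_2$-norms at least $\eps$.\medskip

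\noindent\textbf{Claim 2.} The group $\chi(\Gamma)$ is finite.\smallskip

\noindent\textit{Proof of Claim 2.} By Lemma \ref{lem:eigen} there is a unit vector $w\in W$ with $L_aw=\lambda w$. The translate $L_{g^{-1}}w$ has eigenvalue $\chi(g)^{-1}\lambda$ and takes the value $w(g)$ at $1$. Hence $|w(g)|\geq\eps$ implies $\chi(g)\in\lambda\Lambda_\eps^{-1}$, which is a finite set. If $\chi(\Gamma)$ were infinite, we could apply Lemma \ref{lem:hump} with $\pi=\chi$ and $L=\chi(\Gamma)$ discrete. Then $W$ would contain $\ell_\infty$, and so $\ell_1$.\medskip

By the two claims and Lemma \ref{lem:eigen}, $L_a|_W$ has finite spectrum. So $W$ is a finite sum of eigenspaces $W_\lambda$ of $L_a$. Each is weak$^*$-closed and invariant under the finite-index subgroup $\Gamma':=\ker\chi$. Using coset representatives, we view $W_\lambda$ as a subspace of $\ell_\infty(\Gamma';\C^{k[\Gamma:\Gamma']})$. Both $S$ and $a$ lie in $\Gamma'$ and act on $W_\lambda$ as scalars. The Hirsch length has thus decreased, and $W_\lambda$ is finite-dimensional by induction.
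\end{proof}

\begin{theorem}\label{thm:poly}
Let $\GG$ be a vertex-transitive graph of polynomial growth, and let $H\leq\Aut(\GG)$ have finitely many orbits on vertices. Then every $H$-invariant weak$^*$-closed subspace $X\subseteq\Lip_0(\GG)$ is finite-dimensional or contains $\ell_1$. In particular, every reflexive $H$-invariant subspace is finite-dimensional.
\end{theorem}
\begin{proof}
Suppose that $X$ does not contain $\ell_1$. By Propositions \ref{prop:gradient} and \ref{prop:nilpotent}, it suffices to show that the image of $H$ in $\mathrm{GL}(X)$ is finitely generated and virtually nilpotent. This is immediate when $H$ is a group of polynomial growth acting on its Cayley graph.

In general, we may assume that $H$ is closed in $\Aut(\GG)$ for pointwise convergence, because $X$ is weak$^*$-closed. By Trofimov's theorem \cite{Tro}, there is an $\Aut(\GG)$-invariant partition of the vertices into finite blocks on which $\Aut(\GG)$ induces a finitely generated virtually nilpotent group. Let $K$ be the kernel of the action of $H$ on the blocks. Then $K$ is compact, its orbits on edges have size at most some $m$, and $H/K$ is finitely generated and virtually nilpotent.

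Put $Y:=\nabla X+i\nabla X\subseteq\ell_\infty(E_\GG;\C)$. For an irreducible representation $\sigma$ of $K$, let $P_\sigma$ be the isotypic projection. It is a weak$^*$ integral of the action of $K$, so it preserves $Y$. On each $K$-orbit it is an orthogonal projection, so $\|P_\sigma\|\leq\sqrt m$. Moreover, at most $m$ of the $P_\sigma$ are non-zero on a given orbit. If there were unit vectors $y_j\in P_{\sigma_j}Y$ for infinitely many distinct $\sigma_j$, the pointwise sums would satisfy
\[m^{-1/2}\|c\|\leq\Big\|\sum_jc_jy_j\Big\|\leq m\|c\|,\qquad c\in\ell_\infty.\]
Then $Y$ would contain $\ell_\infty$, and $X$ would contain $\ell_1$.

So only finitely many $\sigma$ occur in $Y$. Each has finite image, as it occurs in a finite orbit. Hence $K$ has finite image in $\mathrm{GL}(X)$. The image of $H$ thus has a finite normal subgroup with finitely generated virtually nilpotent quotient, and so it is itself finitely generated and virtually nilpotent.
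\end{proof}

\section{Invariant subspaces over Heisenberg groups}
For $n\geq1$, let $\HH_n$ be the group with generators $x_1,\dots,x_n,y_1,\dots,y_n,z$, where $x_iy_i=zy_ix_i$ and all other pairs of generators commute. Its elements are uniquely written as $z^ly^mx^k$ with $l\in\Z$ and $m,k\in\Z^n$.

We study equations of the form $x=p(y,z)$. Their analysis one central character at a time, through Mahler measures and products over roots of unity, is familiar from the theory of expansive algebraic actions of $\HH_1$; see \cite{GSV,LS}. Our task is to choose $p$ so that very few central characters occur.

\subsection{Choice of the coefficients}
\begin{lemma}\label{lem:poly}
There are real polynomials $A,B$, functions $\alpha:[-1,1]\to[2.9,3.1]$ and $\beta:[-1,1]\to[1.4,1.6]$, and $\kappa>0$, such that
\[A(\sin\tfrac{\pi v}2)=\alpha(v)^v,\qquad B(\sin\tfrac{\pi v}2)=\beta(v)^v,\qquad v\in[-1,1].\]
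Moreover, as $v\to0$ we have $\alpha(v)\to3$, $\beta(v)\to\frac32$ and
\[\alpha(v)^{-1}+\beta(v)^{-1}=1+\kappa v^6+O(|v|^7).\]
\end{lemma}
\begin{proof}
Let $\Phi$ be continuous on $[-1,1]$ and smooth near $0$. For every $\eps>0$ there is a polynomial $P$ with $|P(s)-\Phi(s)|\leq\eps s^8$ on $[-1,1]$. To see this, subtract the Taylor polynomial of degree $7$, divide by $s^8$, and apply the Weierstrass theorem.

With $v=\frac2\pi\arcsin s$, approximate in this way $3^v$ by $A$ and $(\frac32e^{-v^6/100})^v$ by $B$. For small $\eps$, both polynomials are positive on $[-1,1]$ and have the required form, with
\[\alpha(v)=3\exp\big(O(\eps|v|^7)\big),\qquad\beta(v)=\tfrac32\exp\big(-v^6/100+O(\eps|v|^7)\big)\]
uniformly in $v$. The assertions follow, with $\kappa=1/150$.
\end{proof}

Fix these polynomials. For positive integers $b\equiv3\pmod4$ set
\[r_b:=\frac1{\alpha(-1/b)},\qquad s_b:=\frac1{\beta(-1/b)},\qquad\delta_b:=\frac{(r_b+s_b)^2-1}{2r_bs_b}.\]
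Then $\delta_b\sim\frac92\kappa b^{-6}$. For $\psi\in(0,1)$ let
\[\BB(\psi):=\{b\equiv3\!\!\pmod4:\ 1-|\cos\pi b\psi|\leq\delta_b\}.\]

\begin{lemma}\label{lem:psi}
There is $\psi\in(0,1)$ with the following properties.
\begin{enumerate}
\item The set $\BB(\psi)$ is infinite and, for some $b_0\geq4$, its elements larger than $b_0$ are pairwise coprime.
\item For all $b\equiv3\pmod4$ and all roots of unity $w$,
\[|r_b^2-2r_bs_b\cos(\pi b\psi)w+s_b^2w^2|\neq1.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $b$ and $w$, equality in (2) is a non-trivial quadratic equation in $\cos\pi b\psi$. So (2) excludes only countably many $\psi$, and it suffices to find uncountably many $\psi$ satisfying (1).

For large $b\equiv3\pmod4$, membership in $\BB(\psi)$ means that $\mathrm{dist}(b\psi,\Z)\leq\tau_b$, where
\[\tau_b:=\tfrac1\pi\arccos(1-\delta_b)\sim Cb^{-3}\]
for a constant $C>0$. We construct the continued fraction of $\psi$ through the denominators $d_k$ of its convergents $n_k/d_k$; see \cite{Khi} for the facts used.

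Let $d_0=1$, and take $d_1\equiv3\pmod4$ with $d_1\geq4C$. Suppose that $d_1<\dots<d_k$ are pairwise coprime and congruent to $3$ modulo $4$, and that $P:=d_1\cdots d_{k-1}\leq d_k$. Choose $d_{k+1}$ with
\[d_{k+1}\equiv d_{k-1}\!\!\pmod{d_k},\qquad d_{k+1}\equiv-1\!\!\pmod{4P},\qquad \frac{2d_k^3}C\leq d_{k+1}\leq\frac{4d_k^3}C.\]
The congruences define one class modulo $4Pd_k\leq4d_k^2$, and the interval has length at least $8d_k^2$. So there are at least two choices. The first congruence defines a partial quotient, which is positive since $d_{k+1}\geq8d_k^2$. The inductive assumptions persist. We obtain uncountably many $\psi$.

For each of them, $(d_{k+1}+d_k)^{-1}<|d_k\psi-n_k|<d_{k+1}^{-1}$. Hence
\[\frac C{5d_k^3}<|d_k\psi-n_k|<\frac C{2d_k^3},\qquad k\geq1.\]
Thus $d_k\in\BB(\psi)$ for large $k$. Conversely, let $b\in\BB(\psi)$ be large. Then $|b\psi-n|\leq2Cb^{-3}<1/(2b)$ for some integer $n$. By Legendre's criterion $n/b$ is a convergent, so $(b,n)=(md_k,mn_k)$ for some $m\geq1$, and $k\geq1$ because $b$ is large. This gives $2Cb^{-3}>m^4C/(5b^3)$, which forces $m=1$. Hence the large elements of $\BB(\psi)$ are among the $d_k$.
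\end{proof}

\subsection{The space of solutions}
Fix $\psi$ and $b_0$ as in Lemma \ref{lem:psi}. Write $\BB:=\BB(\psi)$ and $\BB':=\{b\in\BB:b>b_0\}$. With $A$ and $B$ evaluated at $(z+z^{-1})/2$, define the real Laurent polynomial
\begin{align*}
p(y,z)&:=A^2-2\cos(\pi\psi)ABy+B^2y^2\\
&\phantom{:}=(A-e^{i\pi\psi}By)(A-e^{-i\pi\psi}By).
\end{align*}
Let $V$ be the space of all $f\in\R^{\HH_n}$ that satisfy
\begin{equation}\label{eq:heis}
R_{x_i}f=p(R_{y_i},R_z)f,\qquad i=1,\dots,n.
\end{equation}

\begin{proposition}\label{prop:heis}
The space $V$ is admissible, and $V_b$ is isomorphic to the $\ell_1$-sum of a sequence of non-zero finite-dimensional spaces.
\end{proposition}
\begin{proof}
The space $V$ is closed and invariant, since it is defined by finite equations that commute with left translations. Let $W$ be the space of bounded complex solutions of \eqref{eq:heis}. The operator $R_z=L_z^{-1}$ preserves $W$. For $q\in\T$ put
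\[W_q:=\{f\in W:R_zf=qf\},\qquad Q:=\{q\in\T:W_q\neq0\}.\]
By Lemma \ref{lem:eigen}, $Q$ is the spectrum of $R_z|_W$.

Given $q$, define $v\in[-1,1]$ by $\re q=\sin\frac{\pi v}2$. In $p(\cdot,q)$ we then have $A=\alpha(v)^v$ and $B=\beta(v)^v$. For $b\equiv3\pmod4$ let $q_b:=\exp\big(2\pi i\frac{b+1}{4b}\big)$. This is a root of unity of order $b$ in the upper half-plane.\medskip

\noindent\textbf{Claim 1.} If $q$ is not a root of unity, then $W_q=0$.\smallskip

\noindent\textit{Proof of Claim 1.} Suppose $W_q\neq0$. Commutators act on $W_q$ as scalars, so Lemma \ref{lem:eigen} applies to $W_q$ with $a=y_1$. It gives $f\in W_q$ and $\omega\in\T$ with $f(1)\neq0$ and $f(y_1g)=\omega f(g)$ for all $g$. Put $u(k):=f(x_1^k)$. Since $x_1^ky_1^m=z^{km}y_1^mx_1^k$, equation \eqref{eq:heis} yields
\begin{equation}\label{eq:rec}
u(k+1)=p(q^k\omega,q)\,u(k),\qquad k\in\Z.
\end{equation}
As $v\neq0$, the numbers $A$ and $B$ are distinct, and they lie on the same side of $1$. Thus $\log|p(\cdot,q)|$ is continuous on $\T$. By Jensen's formula its mean is $\mu:=2\log\max(A,B)\neq0$. Equidistribution of the sequence $(q^k\omega)$ gives $k^{-1}\log|u(k)|\to\mu$ as $k\to\pm\infty$. So $u$ is unbounded, a contradiction.\medskip

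\noindent\textbf{Claim 2.} Every $W_q$ is finite-dimensional, and
\[\{q_b,\bar q_b:b\in\BB\}\subseteq Q\subseteq\{q_b,\bar q_b:b\in\BB\}\cup\{\pm i\}.\]
For $b\in\BB$ there is $w_b\in\T$, not a root of unity, such that $W_{q_b}$ is spanned by joint eigenvectors of the operators $R_{x_i}^b$ and $R_{y_i}^b$, $i\le n$, and all eigenvalues of $R_{y_i}^b$ lie in $\{w_b,\bar w_b\}$.\smallskip

\noindent\textit{Proof of Claim 2.} By Claim 1 we may assume $q=e^{\pm2\pi ia/b}$, where $0\leq a\leq b/2$ and $\gcd(a,b)=1$. Then $j:=bv=b-4a$ is an integer. Put
\[r:=A^b=\alpha(v)^j,\qquad s:=B^b=\beta(v)^j,\qquad c:=\cos\pi b\psi.\]
The identity $\prod_{k=0}^{b-1}(A-q^kt)=A^b-t^b$ gives $\prod_{k=0}^{b-1}p(q^ky,q)=\Pi(y^b)$, where
\[\Pi(w):=(r-e^{i\pi b\psi}sw)(r-e^{-i\pi b\psi}sw)=r^2-2rscw+s^2w^2.\]
Let $Z_q:=\{w\in\T:|\Pi(w)|=1\}$. We have
\begin{equation}\label{eq:quad}
|\Pi(e^{i\theta})|^2=\big((r^2+s^2)\cos\theta-2rsc\big)^2+(r^2-s^2)^2\sin^2\theta.
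\end{equation}
This is a quadratic polynomial in $\cos\theta$ with leading coefficient $4r^2s^2>0$. So $Z_q$ is finite.

On functions with $R_zf=qf$ we have $R_{x_i}R_{y_i}=qR_{y_i}R_{x_i}$. Hence $R_{x_i}^b$ and $R_{y_i}^b$ commute there with all right translations, and they restrict to commuting invertible isometries of $W_q$. Iterating \eqref{eq:heis} gives
\[R_{x_i}^b=\Pi(R_{y_i}^b)\quad\text{on }W_q.\]
By the spectral mapping theorem, the spectrum of $R_{y_i}^b$ on $W_q$ lies in $Z_q$. By Fact \ref{fact:gelfand}, $W_q$ is a finite sum of joint eigenspaces of all the $R_{x_i}^b$ and $R_{y_i}^b$. Each has dimension at most $b^{2n}$. In particular, $W_q=0$ if $Z_q=\emptyset$.

Conversely, suppose $\omega^b\in Z_q$. The solution of \eqref{eq:rec} with $u(0)=1$ is defined on all of $\Z$, and $|u|$ is $b$-periodic. The function
\[f(z^ly^mx^k):=q^l\prod_{i=1}^n\omega^{m_i}u(k_i)\]
is then a non-zero element of $W_q$.

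It remains to decide when $Z_q\neq\emptyset$. Note that $(r-s)^2\leq|\Pi|\leq(r+s)^2$ on $\T$.
\begin{itemize}
\item If $j\geq1$, then $r-s\geq2.9-1.6>1$, so $Z_q=\emptyset$.
\item If $j\leq-2$, then $r+s\leq2.9^{-2}+1.4^{-2}<1$, so $Z_q=\emptyset$.
\item If $j=0$, then $q=\pm i$.
\item If $j=-1$, then $b\equiv3\pmod4$, $q\in\{q_b,\bar q_b\}$, $r=r_b$ and $s=s_b$.
\end{itemize}
In the last case, the convex quadratic \eqref{eq:quad} takes the values $(r^2+s^2\pm2rs|c|)^2$ at the endpoints of $[-1,1]$. The smaller one is less than $1$, because $r^2+s^2<1$. The larger one is at least $1$ if and only if $1-|c|\leq\delta_b$, that is, $b\in\BB$. So $Z_q=\emptyset$ for $b\notin\BB$. For $b\in\BB$, the quadratic takes the value $1$ exactly once on $[-1,1]$, and $Z_q=\{w_b,\bar w_b\}$ for some $w_b$. It is not a root of unity by Lemma \ref{lem:psi}(2).\medskip

Let $\mathfrak m$ be a translation-invariant mean on $\ell_\infty(\Z)$. For $f\in W$ and $q\in\T$ define
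\[P_qf(g):=\mathfrak m\big(l\mapsto q^{-l}f(gz^l)\big).\]
This operation commutes with right translations. So $P_q$ is a contractive projection of $W$ onto $W_q$, and it vanishes on $W_{q'}$ for $q'\neq q$. In particular, $P_q=0$ for $q\notin Q$. For real $f$ we have $P_{\bar q}f=\overline{P_qf}$.\medskip

\noindent\textbf{Claim 3.} If $f\in V_b$, then $\sum_{b\in\BB'}|P_{q_b}f(g)|\leq\|f\|_\infty$ for every $g\in\HH_n$.\smallskip

\noindent\textit{Proof of Claim 3.} Take a finite set $J\subseteq\BB'$ and $\epsilon_b\in\T$ for $b\in J$. Form the Riesz product
\[\rho(l):=\prod_{b\in J}\big(1+\re(\epsilon_bq_b^{-l})\big)\geq0.\]
Its expansion has frequencies $\prod_bq_b^{e_b}$ with $e_b\in\{-1,0,1\}$. By coprimality, such a frequency has order $\prod_{e_b\neq0}b$. Hence $\mathfrak m(\rho)=1$. If at least two $e_b$ are non-zero, the order exceeds $b_0\geq4$ and is not in $\BB'$, so the frequency is not in $Q$. Also $1\notin Q$. Therefore
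\[\sum_{b\in J}\re\big(\epsilon_bP_{q_b}f(g)\big)=\mathfrak m\big(l\mapsto\rho(l)f(gz^l)\big)\leq\|f\|_\infty.\]
Choose the $\epsilon_b$ so that each term on the left equals $|P_{q_b}f(g)|$.\medskip

\noindent\textbf{Claim 4.} If $J\subseteq\BB'$ is finite and $f_b\in W_{q_b}$ for $b\in J$, then
\[\sum_{b\in J}\|f_b\|_\infty\leq2^n\sup_g\sum_{b\in J}|f_b(g)|.\]

\noindent\textit{Proof of Claim 4.} By Claim 2 we can write $f_b=\sum_{\sigma\in\{\pm1\}^n}f_{b,\sigma}$, where $f_{b,\sigma}\in W_{q_b}$ satisfies $R_{y_i}^bf_{b,\sigma}=w_b^{\sigma_i}f_{b,\sigma}$ and is multiplied by a unimodular scalar under each $R_{x_i}^b$. Thus $|f_{b,\sigma}(z^ly^mx^k)|$ depends only on $m$ and $k$ modulo $b$.

For each $b$ choose $\sigma(b)$ with $\|f_{b,\sigma(b)}\|_\infty\geq2^{-n}\|f_b\|_\infty$. By the Chinese remainder theorem there is a single $g\in\HH_n$ at which all the functions $|f_{b,\sigma(b)}|$, $b\in J$, attain their maxima. Let $N:=\prod_{b\in J}b$. For $m\in\Z^n$,
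\[f_b(gy^{Nm})=\sum_\sigma f_{b,\sigma}(g)\,w_b^{(N/b)\langle\sigma,m\rangle}.\]
This trigonometric polynomial in $m$ has distinct frequencies, as $w_b$ is not a root of unity. The mean of its modulus over $\Z^n$ is therefore at least $|f_{b,\sigma(b)}(g)|\geq2^{-n}\|f_b\|_\infty$. Summing over $b\in J$ proves the claim.\medskip

We can now identify $V_b$. Let $Q^+$ be the part of $Q$ in the open upper half-plane. It is infinite, and all but finitely many of its points are $q_b$ with $b\in\BB'$. By Claims 3 and 4,
\[T:V_b\to\Big(\bigoplus_{q\in Q^+}W_q\Big)_{\ell_1},\qquad Tf:=(P_qf)_{q\in Q^+},\]
is a bounded real-linear operator. It is onto, since it maps $\sum_q2\re f_q$ to $(f_q)$.

To see that $T$ is injective, recall that $\pm1\notin Q$. Hence $\ker T$ lies in $W':=\bigcap_{q\in\T}\ker P_q$. The operator $R_z$ restricts to an invertible isometry of $W'$, whose spectrum consists of approximate eigenvalues and so lies in $Q$. If $W'\neq0$, this spectrum is non-empty, countable and compact, so it has an isolated point $q$. By Fact \ref{fact:gelfand}, $W'\cap W_q\neq0$. This is impossible because $P_q$ is the identity on $W_q$. Thus $T$ is an isomorphism.

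Finally we check admissibility. A constant solution lies in $W_1=0$. Let $f\in V$ be Lipschitz. Then $(R_z-I)f\in W$. Since $1$ is not in the spectrum of $R_z|_W$, there is $f_0\in W$ with $(R_z-I)f_0=(R_z-I)f$. So $h:=f-f_0$ is a Lipschitz solution fixed by $R_z$. Right translations commute with each other on functions fixed by $R_z$. Hence $R_gh-h\in W_1=0$ for every $g$. Thus $h$ is constant, and $f$ is bounded.
\end{proof}

\subsection{The general case}
\begin{theorem}\label{thm:separable}
Let $G$ be a finitely generated virtually nilpotent group which is not virtually abelian. Then $\Lip_0(G)$ has an invariant pointwise closed subspace $X$ isomorphic to the $\ell_1$-sum of a sequence of non-zero finite-dimensional spaces. In particular, $X$ is infinite-dimensional and separable, and $\FF_X(G)$ does not contain $\ell_1$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:transfer} and \ref{prop:heis}, it suffices to show that a finite-index subgroup of $G$ maps onto some $\HH_n$. This is standard, and we recall the argument.

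Let $N$ be a nilpotent subgroup of finite index, with lower central series $(\gamma_i)$. If $\gamma_2/\gamma_3$ were finite, all later quotients would be finite too. Then $[N,N]$ would be finite and $N$ would be virtually abelian. So $\gamma_2/\gamma_3$ maps onto $\Z$. Passing to a quotient, we may assume that $[N,N]=\langle c\rangle$ is infinite cyclic and central. Choose a homomorphism from the centre to $\Z$ which is non-zero on $c$, and factor out its kernel. The centre $Z$ is now infinite cyclic.

The commutator defines a non-degenerate alternating $\Z$-valued form on $N/Z$, which is therefore free abelian of some rank $2n\geq2$. Multiply a symplectic basis of $(N/Z)\otimes\mathbb Q$ by a common denominator $D$ and lift it to $N$. We obtain elements $x_i,y_i$ that satisfy the relations of $\HH_n$ with $z=c^{D^2}$. They generate a subgroup of finite index. It is isomorphic to $\HH_n$, because the elements $z^ly^mx^k$ are distinct. Its preimage in $G$ is the required subgroup.

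The last assertion of the theorem holds because $\FF_X(G)$ has a separable dual.
\end{proof}

\section{Invariant subspaces over free groups}
We finish with a reflexive example. Recall that reflexive invariant subspaces of $L_\infty(G)$ exist for some locally compact groups \cite{Bek}. Here we also need a finitely generated group and pointwise closedness. We obtain both from an orthogonal representation that preserves the finitely supported vectors.

\begin{theorem}\label{thm:free}
For any finite symmetric generating set $S$ of $F_2$, there is an invariant pointwise closed subspace $X\subseteq\Lip_0(F_2)$ such that $X$ and $\FF_X(F_2)$ are isometric to $\ell_2$. If $G$ is finitely generated and has a finite-index subgroup mapping onto $F_2$, then $\Lip_0(G)$ has an invariant pointwise closed subspace isomorphic to $\ell_2$.
\end{theorem}
\begin{proof}
Let $a,b$ be free generators, and let $(e_j)_{j\in\Z}$ be the standard basis of the space $c_{00}(\Z)$ of finitely supported real sequences. Define an orthogonal representation $\pi$ on $c_{00}(\Z)$ as follows. Put $\pi(a)e_j:=e_{j+1}$. Let $\pi(b)$ rotate the plane spanned by $e_0,e_1$ by one radian and fix the other $e_j$.

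The element $\pi(a^jba^{-j})$ rotates the plane spanned by $e_j,e_{j+1}$ by the same angle. Its powers are dense among all rotations of this plane. The rotations of these planes with $-m\leq j<m$ generate the special orthogonal group of $\mathrm{span}\{e_{-m},\dots,e_m\}$. Letting $m\to\infty$ and using the Cauchy--Schwarz inequality for the upper bound, we get
\begin{equation}\label{eq:norming}
\sup_{g\in F_2}|\langle\xi,\pi(g)u\rangle|=\|\xi\|_2\|u\|_2\in[0,\infty]
\end{equation}
for all $\xi\in\R^\Z$ and all non-zero $u\in c_{00}(\Z)$.

Put $f_\xi(g):=\langle\xi,\pi(g)e_0\rangle$ and $V:=\{f_\xi:\xi\in\R^\Z\}$. Since $\R^\Z$ is the algebraic dual of $c_{00}(\Z)$, the space $V$ is invariant. For the same reason, $f\in V$ if and only if $\sum_gc_gf(g)=0$ for every finite relation $\sum_gc_g\pi(g)e_0=0$. So $V$ is closed in the product topology.

We have $f_\xi(gs)-f_\xi(g)=\langle\xi,\pi(g)(\pi(s)e_0-e_0)\rangle$. By \eqref{eq:norming},
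\[\|f_\xi\|_\infty=\|\xi\|_2,\qquad\Lip(f_\xi)=\|\xi\|_2\cdot\max_{s\in S}\|\pi(s)e_0-e_0\|_2,\]
and the maximum is positive. Hence $V$ is admissible and $V_b$ is isometric to $\ell_2$. By Proposition \ref{prop:transfer}, $X:=\{f_\xi-f_\xi(1):\xi\in\ell_2(\Z)\}$ is invariant and pointwise closed. It is isometric to $\ell_2$ by the formula for $\Lip(f_\xi)$, and then so is its predual. The same proposition gives the assertion about $G$.
\end{proof}

\begin{remark}
We do not know whether an amenable group can carry an infinite-dimensional reflexive invariant pointwise closed subspace. Our results do not decide this for polycyclic groups of exponential growth either.
\end{remark}

\end{document}
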